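\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Optimal Competitive Throughput for Cooperative Collect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\done}{\mathrm{done}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Det}{\textsf{Det}}
\newcommand{\Rand}{\textsf{Rand}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}
 \item[\hspace{\labelsep}{\bf Proof:}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\begin{document}
\maketitle

\begin{abstract}
In the cooperative collect problem, $n$ asynchronous processes repeatedly
obtain fresh values of $n$ single-writer registers. The \emph{competitive
throughput} of an algorithm compares the number of collects it completes
with the number completed by the best algorithm for the same schedule.
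Aspnes and Waarts proved an upper bound of $O(n^{3/4}\log n)$ and a lower
bound of $\Omega(\sqrt n)$ on this ratio, and later algorithms came within
polylogarithmic factors of the lower bound.

We give a randomized algorithm with ratio $O(\sqrt n)$ against an adaptive
adversary that sees the whole state of the system. This is optimal. The
algorithm is wait-free and never returns an incorrect value. We also give
a deterministic algorithm with ratio $O(\sqrt{n\log n})$. Both results
carry over by composition to algorithms that use collects as subroutines.
\end{abstract}

\section{Introduction}

Many wait-free algorithms spend most of their steps finding out what the
other processes have written. With single-writer registers, a process that
runs alone has to look at every register, so worst-case analysis cannot
improve on the obvious method. Processes that run together, however, can
divide the reading among themselves. Competitive analysis measures how much
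of this opportunity an algorithm can use when it does not know who is
running.

We determine the answer, up to a constant factor, for randomized algorithms
in the throughput model of Aspnes and Waarts~\cite{AW}. For deterministic
algorithms we determine it up to a factor of $O(\sqrt{\log n})$.
Section~\ref{s-history} recalls the measure, Section~\ref{s-collect} reviews
the known bounds, and Section~\ref{s-approach} describes the results and the
plan of the paper.

\subsection{Competitive measures for distributed algorithms}
\label{s-history}

Sleator and Tarjan~\cite{ST} judged an on-line algorithm by comparing it
with an optimal algorithm that knows the input in advance. Ajtai, Aspnes,
Dwork, and Waarts~\cite{AADW} adapted the idea to asynchronous systems. Their
reference algorithm, the \emph{champion}, is itself distributed. It may be
tuned to one schedule, but it has to be correct on all of them. They measured
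\emph{latency}, the work spent on operations that begin at prescribed times.

Aspnes and Waarts~\cite{AW} measured \emph{throughput} instead: every process
always has another operation to perform, and the payoff is the number of
operations completed. They showed that this measure composes. A better ratio
for a basic primitive therefore gives a better ratio for the algorithms built
on it.

\subsection{Cooperative collect}
\label{s-collect}

The primitive studied in both papers is the \emph{collect}, isolated by Saks,
Shavit, and Woll~\cite{SSW}. The throughput theorem of~\cite[Theorem~9]{AW}
concerns algorithms in which one collect takes $O(n)$ steps. If the collects
in progress at any moment can always be finished in $\mathrm{CL}$ steps
altogether, then the algorithm has ratio $O(\sqrt{\mathrm{CL}})$. The
quantity $\mathrm{CL}$ is called the \emph{collective latency}. For the
algorithm of~\cite{AADW}, the resulting ratio is $O(n^{3/4}\log n)$. Aspnes and
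Waarts also proved a lower bound of $\Omega(\sqrt n)$ for deterministic
algorithms, and indicated how it extends to randomized algorithms with an
adaptive adversary.

Later progress came from reducing the total work. Aspnes and
Hurwood~\cite{AH} gave a randomized algorithm with work $O(n\log^3 n)$ and
ratio $O(\sqrt n\log^{3/2}n)$, against a weaker, \emph{content-oblivious}
adversary. Chlebus, Kowalski, and Shvartsman~\cite{CKS} gave a deterministic
algorithm with work $O(n\log^7 n)$ and adapted it to repeated collects. A
collective latency of that order corresponds to a ratio of
$O(\sqrt n\log^{7/2}n)$. These are the best published bounds that we know of.

This route cannot reach the lower bound. Completing $n$ simultaneous collects
requires $\Omega(n\log n)$ work (see~\cite{AH}), so the estimate
$O(\sqrt{\mathrm{CL}})$ is never better than $O(\sqrt{n\log n})$.

\subsection{Our approach}
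\label{s-approach}

Our main result, Theorem~\ref{t-main}, gives
\begin{itemize}
\item a randomized algorithm with competitive throughput $O(\sqrt n)$ against
the full-information adaptive adversary, and
\item a deterministic algorithm with competitive throughput
$O(\sqrt{n\log n})$.
\end{itemize}

We do not bound the collective latency. The hard schedules for throughput
have about $\sqrt n$ processes active at a time, and a ratio of $O(\sqrt n)$
lets us charge $O(\sqrt n)$ steps to each completed collect. When far more
processes are active, this allowance leaves a polynomial amount of slack. The
real task is to make about $\sqrt n$ unknown processes find one another and
read all the registers, using $O(\sqrt n)$ steps each.

With that many random reads, an active process meets only a constant number
of the others. The meetings form a sparse expander, and a process can explore
it by reading where its neighbors have been. The difficulty is that a process
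that has just been suspended looks like an active one, and such processes can
swamp the search. We use logical clocks to narrow the candidates to slightly
more than $\sqrt n$, and we confine the search to \emph{districts} in which
all candidates can be read many times over. A second set of random reads joins
the districts together. After that, the active processes exchange results
quickly enough that few of their reads are duplicated.

Several ingredients come from earlier work. The clocks are
Lamport's~\cite{Lamport}. Certifying freshness by timestamps follows
\cite{AADW,AH}, and reading a random register among those still missing is the
basis of~\cite{AH}. Passing information along expanders through successive
groups of processes is the method of~\cite{CKS}. Learning of other
participants through those already known is familiar from resource
discovery~\cite{HLL}.

Section~\ref{s-model} gives the model and Section~\ref{s-alg} the algorithms.
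Section~\ref{s-proof} proves the upper bounds. Section~\ref{s-lower} fills in
the randomized lower bound sketched in~\cite{AW}. Applications appear in
Section~\ref{s-app}, and open questions in Section~\ref{s-concl}.

\section{Model}
\label{s-model}

We work in the model of~\cite{AW}. There are $n\ge2$ processes, which
communicate through atomic single-writer multi-reader registers of unbounded
size. A \emph{step} reads or writes one register. Local computation and coin
flips are free. An adversary chooses which process takes each step and which
operations are requested. It sees the entire execution so far, including local
states and all coins already flipped. Each adversary stops the execution after
a bounded number of steps, and the bound is arbitrary. The sequence $\sigma$
of processes that it chooses is the \emph{schedule}.

The \emph{write-collect object}~\cite[Section~5.1]{AW} holds one value for
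each process. An operation may replace the caller's value at its first step.
It then returns, for every process, a value that was current at some moment
during the operation. A process begins a new operation as soon as the previous
one ends. Algorithms must be wait-free and correct for every outcome of their
coins.

Let $\done$ be the number of operations that the algorithm completes. Let
$\opt(\sigma)$ be the largest number that any correct algorithm completes
under $\sigma$, with any requests. Thus the champion is chosen after the
schedule is known.

\begin{definition}
\label{d-comp}
An algorithm is \emph{$k$-throughput-competitive} if there is a number $c$,
which may depend on $n$, such that every adversary satisfies
\[
\E[\done]+c\ \ge\ \frac1k\,\E[\opt(\sigma)].
\]
\end{definition}

For deterministic algorithms this is the definition in~\cite{AW}. We need one
fact about champions, which is established in the proof of
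\cite[Lemma~7]{AW}.

\begin{lemma}[Aspnes and Waarts]
\label{l-champion}
In an execution of a correct algorithm, no process completes two operations
within $n-1$ consecutive steps.
\end{lemma}

The reason is that the second operation would span at most $n-2$ steps. Some
other process would go unread by everyone during those steps, and it could
have changed its value just before them.

\section{The algorithms}
\label{s-alg}

We describe the randomized algorithm \Rand{} and the deterministic algorithm
\Det{} together. We make no attempt to optimize constants, and we assume
that $n$ is sufficiently large. For bounded $n$, reading all the registers
already gives a constant ratio. Set
\[
\gamma=10^{-20},\qquad K=10\gamma^{-3},\qquad C=K+700,
\]
\[
\Lambda=\lceil n^{1/100}\rceil,\qquad R=\Lambda^2,\qquad W=\Lambda^3,
\qquad q=\lceil n^{1/5}\rceil .
\]
Let $d$ be the least multiple of $R$ that is at least $\sqrt n$ for \Rand{},
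and at least $\sqrt{n\ln n}$ for \Det{}. We will prove a ratio of $O(d)$.
Finally, set
\[
b=d/R,\qquad m=Kd,\qquad H=2Wm .
\]

\subsection{Knowledge, tickets, and districts}

Each process uses one register, which we identify with its owner. A write
stores the owner's current value and everything the owner knows. A process
\emph{knows} its own earlier steps, every write that it has read, and every
step recorded in such a write. In particular, whoever knows a step of $p$ also
knows all earlier steps of $p$.

Suppose that $p$ is performing an operation whose first step is the write $w$.
A register is \emph{settled} for this operation if $p$ knows a read of that
register made by a process that already knew $w$. Such a read occurred after
$w$. Every read that $p$ itself makes during the operation settles a register.

Each write carries a \emph{ticket}, which is one more than the largest ticket
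known to the writer. Initial register contents have ticket $0$. A process
\emph{ranks} all $n$ processes by the tickets of their latest writes known to
it, largest first, breaking ties by name. Its \emph{directory} consists of the
$H$ highest-ranked processes.

Give the processes distinct names of five digits in base $q$. A
\emph{district} is the set of processes with a given digit in a given
position. Each position partitions the processes into at most $q$ districts,
each process lies in five districts, and each district has at most
$q^4\le 2n/q$ members.

\subsection{Passes}

An operation is a sequence of \emph{passes}. A pass of $p$ begins with a write.
At that moment $p$ chooses the following registers, and it then reads them in
any order.
\begin{enumerate}
\item \emph{Global probes:} $b$ registers among all $n$.
\item \emph{Local probes:} $b$ registers in each of its five districts.
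\item \emph{Polls:} the $b$ highest-ranked members of each of its five
districts, or all the members if there are fewer.
\item \emph{Chores:} $b$ distinct unsettled registers, or all of them if there
are fewer.
\item \emph{Samples} (\Rand{} only): $b$ members of its directory.
\end{enumerate}
In \Rand{}, probes and samples are independent and uniform over the indicated
sets, and chores are drawn uniformly without replacement. In \Det{}, the chores
are the first unsettled registers in order of name. The probes of \Det{} come
from a fixed table for each process, chosen in Lemma~\ref{l-probes}. The table
lists the probes for $R$ passes, and the process cycles through it without
regard to where operations begin.

If all registers are settled at the end of a pass, the operation ends and
returns the latest value that $p$ knows for each process.\footnote{Entire
histories need not be stored. It suffices to keep the latest known ticket and
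value of each process and, for each pair $(x,y)$, the largest ticket of $y$
that a known reader of $x$ knew before its read. This is $n$ values and
$O(n^2)$ counters.}

\begin{lemma}
\label{l-correct}
Both algorithms implement write-collect, and every operation takes at most
$28n$ steps.
\end{lemma}
\begin{proof}
The value returned for a register comes from the write seen by a read that
settled it, or from a later write. In either case it was current at some moment
of the operation. A pass has at most $14b$ steps. Because of the chores, an
operation has at most $\lceil n/b\rceil$ passes.
\end{proof}

\subsection{Properties of the probes}

For the analysis, we continue the execution forever in round-robin order after
the adversary stops. A \emph{stopping time} is a time that can be recognized
from the execution up to that time. An event has \emph{overwhelming
probability} if it fails with probability $\exp(-n^{\Omega(1)})$, uniformly
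over adversaries and over histories up to the stopping time in question.

Fix a time $t$, and divide the passes that a process begins after $t$ into
consecutive groups of $R$. The $j$-th group is its \emph{sweep $j$ after $t$}.
A sweep contains $d$ global probes, and $d$ local probes in each of the five
districts. The write that begins sweep $j+1$ is the \emph{report} of sweep $j$.
The last write of a process at or before $t$ is its \emph{announcement} at $t$.
Anyone who reads that process after $t$ learns its announcement.

Let $a=\lceil 3n\ln n/d\rceil$. Then $a=O(\sqrt n\log n)$, and in \Det{} we
have $a\le4d=4m/K$.

\begin{lemma}
\label{l-probes}
Let $t$ be a stopping time, and let $B$ be a set of processes determined at
time $t$. In \Rand{}, with overwhelming probability, the probes in each sweep
$j\le C$ after $t$ have the following properties. The tables of \Det{} can be
chosen so that these properties always hold.
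\begin{enumerate}
\item[(P1)] For all sets $X,Y$ of at least $a$ processes, some member of $X$
has a global probe in $Y$.
\item[(P2)] If $|B|\ge Wm$, all but at most $m/100$ processes have a global
probe in $B$.
\item[(P3)] If $|B|\ge\sqrt\Lambda\,m$, then for every $X\subseteq B$ with
$|X|\ge\gamma|B|$, the global probes of $X$ miss fewer than $m$ registers.
\item[(P4)] If $D$ is a district and $u=|B\cap D|\ge\gamma m/q$, then for all
$X,Y\subseteq B\cap D$ of size at least $\gamma u$, some member of $X$ has a
local probe in $Y$.
\item[(P5)] Suppose that $|B|=m$. Take any digit position, any set
$\mathcal E$ of ordered pairs of districts at that position, and any
$X,Y\subseteq B$. If at least $\gamma m^2$ pairs $(x,y)\in X\times Y$ have
their pair of districts in $\mathcal E$, then for one such pair $x$ has a
global probe at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider \Rand{} first. We may imagine that each process has an infinite random
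list of probes, revealed one pass at a time. The portions unrevealed at time
$t$ are independent and uniform. The properties depend only on $B$ and these
portions, and not on the later schedule.

For (P1), fixed sets of size $a$ fail with probability at most
$\exp(-a^2d/n)\le n^{-3a}$, and there are at most $n^{2a}$ choices.

For (P2), each process misses $B$ with probability at most
$\exp(-Wmd/n)\le e^{-W}$.

For (P3), a fixed $X$ misses a fixed set of $m$ registers with probability at
most $\exp(-\gamma|B|md/n)\le e^{-10|B|}$. There are at most
$2^{|B|}n^m\le e^{2|B|}$ choices.

For (P4), fixed $X$ and $Y$ fail with probability at most
\begin{equation}
\label{e-local}
\exp\left(-\gamma^2u^2\,\frac{dq}{2n}\right)\le\exp(-5u\,d^2/n).
\end{equation}
There are at most $5q$ districts and $4^u$ choices in each, and
$u=n^{\Omega(1)}$.

For (P5), a fixed choice fails with probability at most
\begin{equation}
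\label{e-global}
\exp(-\gamma m^2d/n)\le\exp(-10m\,d^2/n),
\end{equation}
and there are at most $5\cdot2^{q^2}4^m\le8^m$ choices. Since $d^2\ge n$, all
five union bounds succeed.

In \Det{}, every sweep of a process makes exactly the probes in its table.
Choose the tables at random. The argument for (P1) is unchanged, and (P1)
implies (P2) and (P3) because $a\le4m/K$. We now have $d^2/n\ge\ln n$. Hence
(\ref{e-local}) also allows a union bound over all $u$ and the at most $n^u$
choices of $B\cap D$, and (\ref{e-global}) allows one over the at most $n^m$
choices of $B$. Some choice of tables therefore works for all $B$ at once.
\end{proof}

\section{Proving the throughput bounds}
\label{s-proof}

\subsection{Rounds and windows}

Divide the execution into \emph{rounds}. A round ends as soon as $m$ distinct
processes have written in it. A pair $(p,r)$ such that $p$ writes in round $r$
is an \emph{appearance} of $p$. Group the rounds into consecutive
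\emph{windows} of $W$ rounds, so that each window has $Wm$ appearances. The
processes know nothing of these divisions.

\begin{lemma}
\label{l-opt}
If $\sigma$ meets $\rho$ rounds, then
$\opt(\sigma)\le 15bm\rho+O(d)\,(\done+n)$.
\end{lemma}
\begin{proof}
Cut $\sigma$ into $T=\lceil|\sigma|/(n-1)\rceil$ blocks of at most $n-1$
steps. By Lemma~\ref{l-champion}, $\opt(\sigma)$ is at most the number of pairs
consisting of a block and a process that takes a step in it. Choose one such
step for each pair.

At most $T+\rho$ pairs of a block and a round intersect. Hence at most
$m(T+\rho)$ of the chosen steps are taken by a process that writes in the round
containing the step. Every other chosen step belongs to the last pass that its
process began in some earlier round. There are at most $m\rho$ such passes,
each with at most $14b$ steps. This gives $\opt(\sigma)\le15bm\rho+mT$.
Finally, $|\sigma|\le28n(\done+n)$ by Lemma~\ref{l-correct}, so
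$T=O(\done+n)$.
\end{proof}

Each appearance is thus worth $O(b)$ operations to the champion. We will charge
$O(R)$ appearances to each operation of our algorithm.

\begin{definition}
An appearance $(p,r)$ is \emph{paid} if the operation containing the last write
of $p$ in round $r$ has writes in at most $2CR$ later rounds. It is
\emph{interior} if $p$ has at least $CR$ earlier appearances and at least $CR$
later appearances in the same window.
\end{definition}

One operation accounts for at most $2CR+1$ paid appearances. Our aim is to
show that a constant fraction of the appearances in a window are paid. If most
of them are not interior, the window involves many processes, and
Section~\ref{s-crowd} applies. Interior appearances are treated in
Sections~\ref{s-find} and~\ref{s-finish}.

\subsection{Large sets of processes}
\label{s-crowd}

Graphs in which any two large sets are joined by an edge were studied by
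Pippenger~\cite{Pippenger}. The next lemma is a layered form of the standard
pruning argument for expanders; compare~\cite{AC,Upfal,CKS}.

\begin{lemma}
\label{l-layers}
Let $h$ and $L$ be positive integers, and let $\beta\ge1$ satisfy
$\beta^{L-1}\ge h$. Let $V_0,\dots,V_L$ be the layers of a graph, with
$|V_i|\ge(2\beta+2)h$ for $i\ge1$. Suppose that any two sets of size $h$ in
consecutive layers are joined by an edge. Then, with fewer than $h$ exceptions,
each vertex of $V_0$ reaches all but fewer than $h$ vertices of $V_L$ by paths
that visit the layers in order.
\end{lemma}
\begin{proof}
We construct $V_i'\subseteq V_i$ with $|V_i\setminus V_i'|<h$, for
$i=L-1,\dots,0$. Put $V'_{L-1}=V_{L-1}$. Given $V'_{i+1}$, repeatedly delete
from $V_i$ a nonempty set $X$ of at most $h$ remaining vertices that has fewer
than $\beta|X|$ neighbors in $V'_{i+1}$. Let $V_i'$ be what remains when no
such set exists.

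Suppose that the number of deleted vertices reaches $h$. When this first
happens, fewer than $2h$ have been deleted, and they have fewer than $2\beta h$
neighbors in $V'_{i+1}$. Since $|V'_{i+1}|>(2\beta+1)h$, at least $h$ of its
vertices are adjacent to none of them. This contradicts the hypothesis.

By induction on $i$, every vertex of $V_0'$ reaches at least
$\min(\beta^i,h)$ vertices of $V_i'$ for $i\le L-1$. It therefore reaches $h$
vertices of $V_{L-1}$. Fewer than $h$ vertices of $V_L$ have no neighbor among
these.
\end{proof}

\begin{lemma}
\label{l-crowd}
Let $B$ be a set of at least $\sqrt\Lambda\,m$ processes that have written by
time $t$, and suppose that (P1) and (P3) hold for $t$ and $B$. Then, for at
least half the members of $B$, the operation containing the announcement at $t$
has at most $CR$ writes after $t$.
\end{lemma}
\begin{proof}
Suppose that more than half the members violate the conclusion. Put $L=301$,
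$\beta=\Lambda^{1/3}$, and $s=\lfloor|B|/(4L)\rfloor$. Then
$\beta^{L-1}\ge n\ge a$ and $s\ge(2\beta+2)a$.

Choose disjoint sets $S_1,\dots,S_{2L}$ of $s$ violators each, in this order.
For $i<L$, let $S_i$ consist of the unchosen violators that report sweep $i$
earliest. For $i\ge L$, let it consist of those that report sweep $i+1$
earliest. We apply Lemma~\ref{l-layers} twice with $h=a$, using (P1) for its
hypothesis on edges.

First take the layers $S_{2L},S_1,S_2,\dots,S_L$. For $1\le i\le L$, join
$x\in S_i$ to $y$ in the preceding layer if $x$ probes $y$ in sweep $i$. For
$i=1$, this probe reveals the announcement of $y$. For $i>1$, it occurs after
$y$ has reported sweep $i-1$, by the choice of $S_{i-1}$. A path from
$p\in S_{2L}$ to $x\in S_L$ therefore shows that $x$ knows the announcement of
$p$ before it begins sweep $L+1$.

Next take the layers $S_{2L},S_{2L-1},\dots,S_L$. Join $x\in S_{i+1}$ to
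$y\in S_i$ if $x$ probes $y$ in sweep $i+2$. This probe occurs after $y$ has
reported sweep $i+1$. A path from $p\in S_{2L}$ to a member of $S_L$ shows that
$p$ knows that member's report of sweep $L+1$ by the end of its own sweep
$2L+1$.

Since $s>2a$, some $p\in S_{2L}$ is exceptional in neither application. At
least $s-2a\ge\gamma|B|$ members of $S_L$ are joined to $p$ by paths of both
kinds. Their probes in sweep $L+1$ settle registers for $p$. By (P3), fewer
than $m$ registers are unsettled when $p$ ends sweep $2L+1$. Its chores settle
these within $K$ further sweeps. As $2L+1+K\le C$, the process $p$ is not a
violator, a contradiction.
\end{proof}

\subsection{Finding the other processes in a round}
\label{s-find}

Fix a window and a round $r$ in it. Let $t$ be the end of round $r$, and let
$B$ be the set of its $m$ writers. Sweeps and announcements refer to $t$ unless
we say otherwise. Let $F$ be the set of $Wm$ processes whose registers hold the
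largest tickets at the start of the window, with ties broken by name. Assume
that the properties in Lemma~\ref{l-probes} hold for $F$ at the start of the
window, and for $B$ at time $t$.

In this subsection and the next we seek a contradiction from the following
supposition:
\begin{equation}
\label{e-suppose}
\text{round $r$ has more than $m/8$ unpaid interior appearances.}
\end{equation}
A process with such an appearance has at least $CR$ further appearances in the
window, and it stays in the same operation throughout the first $CR$ of them.
In particular, all passes of its first $C$ sweeps begin in the window and
belong to the operation containing its announcement.

We first show that many of these processes stay near the top of the ranking of
anyone who has heard of them.

\begin{lemma}
\label{l-visible}
There are a digit position and a set $Z_0$ of at least $m/50$ processes with
unpaid interior appearances in round $r$ such that the following holds. Write
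$D(y)$ for the district of $y$ at that position. If $y\in Z_0$, and $p$ begins
a pass in the window knowing the announcement of $y$, then $y$ is in the
directory of $p$. If also $p\in D(y)$, then $p$ polls $y$ in that pass.
\end{lemma}
\begin{proof}
Let $v$ be the least ticket held by a member of $F$ at the start of the window.
Let $P$ consist of $F$ and all processes that write in the window. Then
$|P|\le H$, and the processes outside $P$ have tickets at most $v$ throughout
the window.

A process with an interior appearance in round $r$ completes its first sweep
after the start of the window before it makes its announcement. By (P2), for
all but $m/100$ such processes the announcement has a ticket greater than $v$.
During the window, anyone who knows such an announcement ranks its author above
every process outside $P$.

Call a district \emph{heavy} if it contains more than $b$ members of $P$. Each
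position has at most $H/b=2K\Lambda^5$ heavy districts. The five districts of a
process determine its name, so at most $(2K\Lambda^5)^5=O(n^{1/4})=o(m)$
processes have only heavy districts.

Discard these processes, and those whose announcements have tickets at most
$v$. By (\ref{e-suppose}), at least $m/10$ processes with unpaid interior
appearances remain. For some position, at least a fifth of them lie in
districts that are not heavy. Take these as $Z_0$.
\end{proof}

From now on, districts are those at the chosen position, and $m_D=|B\cap D|$.
Put
\[
\eta=10^{-5},\qquad \mu=10^{-8},\qquad \xi=\gamma/\mu=10^{-12}.
\]
By Lemma~\ref{l-visible}, the polls carry out a breadth-first search inside a
district. The next lemma shows that this search usually gets far.

\begin{lemma}
\label{l-district}
Let $Z\subseteq Z_0$ and $1\le j\le7$. All but at most $9\eta m$ members $p$ of
$Z$ know, by the end of their sweep $j+1$, the reports of sweep $j$ from at
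least $\eta m_{D(p)}$ members of $Z\cap D(p)$.
\end{lemma}
\begin{proof}
Districts with $m_D<\gamma m/q$ contain at most $\gamma m$ members of $B$
altogether. Consider any other district $D$, put $h=\lceil\eta m_D\rceil$, and
suppose that $7h$ members of $Z\cap D$ fail. Let $X$ be the $6h$ of them that
report sweep $j$ earliest, and let $V_0$ be the other $h$.

Let $L=\lceil\log_2n\rceil+1\le R$, and let $V_1,\dots,V_L$ be copies of $X$.
Join $x\in V_i$ to $y\in V_{i+1}$ if $x$ probes $y$ in sweep $j$. By (P4),
Lemma~\ref{l-layers} applies with $\beta=2$. Some $p\in V_0$ therefore has
paths to more than $5h$ members of $V_L$.

Consider such a path $p=x_0,x_1,\dots,x_L$. We claim that after $i$ passes of
its sweep $j+1$, the process $p$ knows the report of sweep $j$ from $x_i$. For
$i=0$, this report is the write with which $p$ begins the sweep. If the claim
holds for $i$, then $p$ knows a probe of $x_{i+1}$ made after $t$, and so it
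knows the announcement of $x_{i+1}$. By Lemma~\ref{l-visible}, it polls
$x_{i+1}$ in the next pass. The report is already there, because all of $X$
reported sweep $j$ before $p$ did. This proves the claim, and shows that $p$
does not fail after all.

The total number of failures is thus at most
$\gamma m+7(\eta m+q)\le9\eta m$.
\end{proof}

Two applications of this lemma carry information between districts.

\begin{lemma}
\label{l-gather}
Let $Z\subseteq Z_0$ with $|Z|\ge m/200$, and let $1\le j\le5$. At least half
the members of $Z$ know, by the end of their sweep $j+3$, the reports of sweep
$j$ from at least $\mu m$ members of $Z$.
\end{lemma}
\begin{proof}
Note that $9\eta m\le0.02|Z|$. At least $0.98|Z|$ members of $Z$ satisfy the
conclusion of Lemma~\ref{l-district} for sweep $j$. Let $Y$ be the
$\lceil0.4|Z|\rceil$ of them that report sweep $j+1$ earliest, and let $Z'$ be
the rest of them. Then $|Z'|\ge0.57|Z|$ and $\eta|Y|/2\ge\mu m$.

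Apply Lemma~\ref{l-district} to $Z'$ and sweep $j+2$. We obtain
$Z''\subseteq Z'$ with $|Z''|\ge0.55|Z|$. Each $p\in Z''$ knows, by the end of
its sweep $j+3$, the reports of sweep $j+2$ from a set
$X_p\subseteq Z'\cap D(p)$ of size at least $\eta m_{D(p)}$.

Say that $p$ \emph{reaches} a district $D'$ if some member of $X_p$ probes a
member $y$ of $Y\cap D'$ in sweep $j+2$. That probe comes after $y$ has
reported sweep $j+1$. Through it, $p$ learns the reports of sweep $j$ from at
least $\eta m_{D'}\ge\eta|Y\cap D'|$ members of $Z\cap D'$. Hence $p$ satisfies
the lemma if the districts it reaches contain at least half of $Y$.

Let $\mathcal D$ be the set of districts containing a member of $Z''$ for which
this is not so, and choose one such member $p_D$ in each $D\in\mathcal D$. Put
\[
X=\bigcup_{D\in\mathcal D}X_{p_D},\qquad
\mathcal E=\{(D,D'): D\in\mathcal D,\ p_D\text{ does not reach }D'\}.
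\]
The number of pairs in $X\times Y$ whose pair of districts lies in $\mathcal E$
is at least
\[
\sum_{D\in\mathcal D}\eta m_D\,|Y|/2\ \ge\ \mu m\sum_{D\in\mathcal D}m_D .
\]
In none of these pairs does the first process probe the second in sweep $j+2$.
By (P5), $\sum_{D\in\mathcal D}m_D<\xi m\le0.05|Z|$. So at least $|Z|/2$
members of $Z''$ lie outside the districts of $\mathcal D$, and they all
satisfy the lemma.
\end{proof}

\begin{lemma}
\label{l-most}
There is a set $Z_1\subseteq Z_0$ of at least $m/100$ processes, each of which
knows the announcements of all but $\xi m$ members of $B$ by the end of its
sweep $4$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l-gather} to $Z_0$ with $j=1$. By (P5), with $\mathcal E$
containing all pairs, the probes in sweep $1$ of any $\mu m$ or more members of
$B$ miss fewer than $\gamma m/\mu=\xi m$ members of $B$.
\end{proof}

\subsection{Finishing the collects}
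\label{s-finish}

For \Det{}, the probes alone now settle nearly every register.

\begin{lemma}
\label{l-det}
In \Det{}, every round has at most $m/8$ unpaid interior appearances.
\end{lemma}
\begin{proof}
Suppose that (\ref{e-suppose}) holds, and apply Lemma~\ref{l-gather} to $Z_1$
with $j=5$. This gives a set $Z_2\subseteq Z_1$ of at least $m/200$ processes.
Each of them knows, by the end of its sweep $8$, the reports of sweep $5$ from
at least $\mu m$ members of $Z_1$.

By Lemma~\ref{l-most}, there are at most $\xi m^2$ pairs
$(x,p)\in Z_1\times B$ such that $x$ ends sweep $4$ without knowing the
announcement of $p$. Some $p\in Z_2$ is the second member of at most
$200\xi m\le\mu m/2$ of them. This $p$ learns the probes in sweep $5$ of at
least $\mu m/2\ge a$ processes that already knew its announcement. By (P1), it
has fewer than $a\le m$ unsettled registers after sweep $8$. Its operation
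therefore ends by sweep $8+K<C$, although its appearance is unpaid. This is a
contradiction.
\end{proof}

In \Rand{}, the same probes leave a constant fraction of the registers unread,
so the chores have to be shared as well. We need three more properties of the
random choices. They are stated and proved without assuming (\ref{e-suppose}).

Put $\theta=\Lambda^6$. For $p\in B$, let $e_1(p)<e_2(p)<\cdots$ be the rounds
after $r$ in which $p$ writes. Let $\pi(p,i)$ be the first pass that $p$ begins
in round $e_i(p)$, and let $U(p,i)$ be the set of registers unsettled when that
pass begins.

Let $I=\{5R+1,\dots,6R\}$. Given $Q\subseteq B\times I$, go through the passes
$\pi(p,i)$ with $(p,i)\in Q$ in the order in which they begin. Reveal the chores
of each pass one draw at a time, and \emph{mark} every register drawn. A draw
in $\pi(p,i)$ is \emph{promising for $Q$} if, just before it, more than half of
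$U(p,i)$ is unmarked.

\begin{lemma}
\label{l-samples}
In \Rand{}, the following hold with overwhelming probability. Here $t'$ ranges
over the ends of the rounds of the window.
\begin{enumerate}
\item[(S1)] Consider any of the first $5R$ passes that a process begins after
$t'$. In that pass it learns every write that, when the pass begins, is
recorded in the registers of at least $\theta$ members of its directory.
\item[(S2)] Let $X$ and $Y$ be sets of $\theta$ processes. If every member of
$X$ has all of $Y$ in its directory in the first pass it begins after $t'$,
then one of these passes samples a member of $Y$.
\item[(S3)] For every $Q\subseteq B\times I$, fewer than $8n$ draws are
promising for $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the history before a pass, its samples miss a specified set of $\theta$
directory members with probability at most
$\exp(-b\theta/H)=\exp(-\Lambda/(2K))$.

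For (S1), it is enough to consider, for each writer, its latest write that is
recorded by $\theta$ directory members. There are at most $5RWn$ passes and $n$
writers, so a union bound applies.

For (S2), fix $X$, $Y$, and the round ending at $t'$, and reveal the $\theta$
passes in the order in which they begin. The probability that all of them have
$Y$ in the directory and miss it is at most $\exp(-\theta\Lambda/(2K))$. There
are at most $Wn^{2\theta}$ choices.

For (S3), condition on the history up to $t$ and fix $Q$. Whether a pass is
indexed by $Q$ is determined when it begins, and whether a draw is promising is
determined before the draw. Earlier draws of the same pass are marked, so a
promising draw marks a new register with conditional probability at least
$1/2$. Only $n$ registers can be marked. The probability of $8n$ promising
draws is therefore at most
\[
\Pr[\mathrm{Bin}(8n,1/2)\le n]\le e^{-n}.
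\]
There are $2^{mR}=e^{o(n)}$ choices of $Q$.
\end{proof}

Assume these properties, and suppose again that (\ref{e-suppose}) holds. We
find a large set of processes that all know one another and that exchange
information within two passes.

Let $t'\ge t$ be the end of a round of the window. Call a process \emph{ready
at $t'$} if it has begun at least $5R$ passes in $(t,t']$ and begins at least
two more in the window.

\begin{lemma}
\label{l-team}
There is a set $A\subseteq Z_0$ of at least $m/300$ processes such that, for
all $p,y\in A$:
\begin{enumerate}
\item[(a)] $y$ knows the announcement of $p$ by the end of its sweep $5$.
\item[(b)] If $p$ is ready at $t'$, then by the end of the second pass that it
begins after $t'$, it knows every write made by $y$ up to time $t'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the $\lceil|Z_1|/2\rceil$ members of $Z_1$ that report sweep $4$
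earliest. Call the announcement of a member of $B$ \emph{common} if at least
half of these reports record it. By Lemma~\ref{l-most}, all but $2\xi m$ of the
announcements are common.

A member of $Z_1\setminus Y$ begins sweep $5$ after all these reports have been
written. By Lemmas~\ref{l-visible} and~\ref{l-most}, its directory then
contains all but $\xi m$ members of $Y$. Each common announcement is thus
recorded by at least $|Y|/2-\xi m\ge\theta$ members of its directory, and by
(S1) it learns them all. Let $A_0$ consist of the members of $Z_1\setminus Y$
whose own announcements are common. Then
$|A_0|\ge m/200-1-2\xi m\ge m/250$, and $A_0$ satisfies (a). Moreover, whenever
a member of $A_0$ begins a pass in the window after its sweep $5$, its
directory contains $A_0$.

We obtain (b) by discarding a few members of $A_0$ for each $t'$. Order the
members of $A_0$ that are ready at $t'$ by the time of their second write after
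$t'$. Call the first $\theta^2$ of them \emph{relays}, or all of them if there
are fewer, and discard the relays. If there is no other ready member, nothing
more is needed for this $t'$. Otherwise, divide the relays into $\theta$ groups
of size $\theta$. By (S2), the first passes after $t'$ of any one group
together sample all but fewer than $\theta$ members of $A_0$. Discard the
members missed by each group.

Suppose that $y$ and $p$ have not been discarded and that $p$ is ready at $t'$.
Some relay in every group reads $y$ in its first pass after $t'$ and records
the result in its second write. All these writes precede the second write of
$p$ after $t'$. When $p$ begins its second pass, the writes of $y$ up to $t'$
are therefore recorded by $\theta$ members of its directory. By (S1), $p$
learns them.

Over all $t'$ we discard at most $2W\theta^2=2\Lambda^{15}=o(m)$ processes. Let
$A$ be the rest of $A_0$.
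\end{proof}

A pass by a member of $A$ now does one of two things. Either its draws are all
promising, which by (S3) is rare, or half of what the process still needs has
already been drawn by members of $A$, and it will soon hear the results.

\begin{lemma}
\label{l-rand}
In \Rand{}, with overwhelming probability, every round of a given window has at
most $m/8$ unpaid interior appearances.
\end{lemma}
\begin{proof}
With overwhelming probability, the properties assumed from
Lemmas~\ref{l-probes} and~\ref{l-samples} hold for all $W$ choices of $r$.
Suppose that they do, and that some round satisfies (\ref{e-suppose}). Take $A$
from Lemma~\ref{l-team}, and put
\[
Q=\{(p,i)\in A\times I:\ e_{i+1}(p)-e_i(p)\le2\Lambda\}.
\]
This set depends on the later course of the execution, which does no harm
because (S3) covers every $Q$. For $p\in A$, the rounds
$e_1(p),\dots,e_{CR}(p)$ lie in a window of $\Lambda R$ rounds. Hence
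$(p,i)\in Q$ for at least $R/2$ indices $i$.

By (S3), some $p\in A$ makes at most $8n/|A|\le2400d/K\le d/4$ promising draws.
Its operation does not end in any of the passes under consideration, so each of
them has $b$ draws. At most $R/4$ of them consist entirely of promising draws.
Thus there are at least $R/4$ indices $i$ with $(p,i)\in Q$ such that, after
the draws of $\pi(p,i)$, at least half of $U(p,i)$ is marked. We claim that for
each of these,
\begin{equation}
\label{e-halve}
|U(p,i+2\Lambda+3)|\le|U(p,i)|/2 .
\end{equation}

A register marked by that point was drawn by some $y\in A$, in a pass that is
indexed by $Q$ and began in round $e_i(p)$ or earlier. That pass comes after
sweep $5$ of $y$, so $y$ already knew the announcement of $p$, by
Lemma~\ref{l-team}(a). By the definition of $Q$, the process $y$ finishes the
pass and writes again no later than round
$e_i(p)+2\Lambda\le e_{i+2\Lambda}(p)$. Let $t'$ be the end of round
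$e_{i+2\Lambda}(p)$. Then $p$ is ready at $t'$, and it completes two passes
begun after $t'$ before it begins $\pi(p,i+2\Lambda+3)$. By
Lemma~\ref{l-team}(b), it then knows the read made by $y$, so the register is
settled. This proves (\ref{e-halve}).

Among our $R/4$ indices, we can choose at least
$R/(4(2\Lambda+3))>\log_2n$ that are pairwise at least $2\Lambda+3$ apart. The
unsettled set never grows during an operation, so (\ref{e-halve}) gives
$U(p,7R)=\emptyset$. This is impossible, since an operation ends as soon as a
pass leaves nothing unsettled.
\end{proof}

\subsection{The throughput theorem}

Call a window \emph{good} if at least $Wm/24$ of its appearances are paid.

\begin{lemma}
\label{l-window}
In \Det{}, every window is good. In \Rand{}, each window is good with
overwhelming probability, given the history up to its start.
\end{lemma}
\begin{proof}
For $1\le j\le CR$, let $B_j$ be the set of processes with at least $j$
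appearances in the window. These sets are determined at the end of the window.
We may assume that the properties in Lemma~\ref{l-probes} hold for all of them
at that time, and that the conclusion of Lemma~\ref{l-det} or
Lemma~\ref{l-rand} holds.

Suppose first that at least half the appearances in the window are interior.
Then at least $W/3$ rounds have at least $m/4$ interior appearances each. Each
such round has at least $m/8$ paid appearances, so the window is good.

Otherwise, at least $Wm/2$ appearances are not interior. A process with $k$
appearances contributes at most $2\min(k,CR)$ of them, so
$\sum_j|B_j|\ge Wm/4$. Apply Lemma~\ref{l-crowd}, at the end of the window, to
every $B_j$ of size at least $\sqrt\Lambda\,m$. If $p\in B_j$ satisfies its
conclusion, then the $j$-th last appearance of $p$ in the window is paid,
because the relevant operation has writes in at most $j-1+CR$ later rounds.
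These appearances are distinct for distinct pairs $(p,j)$. Their number is at
least
\[
\frac12\left(\frac{Wm}{4}-CR\sqrt\Lambda\,m\right)
=\left(\frac18-o(1)\right)Wm ,
\]
so the window is good in this case too.
\end{proof}

Together with Lemma~\ref{l-opt}, this yields our main result.

\begin{theorem}
\label{t-main}
The write-collect object has wait-free implementations from single-writer
registers, taking $O(n)$ steps per operation in the worst case, with the
following guarantees.
\begin{enumerate}
\item[(a)] The randomized algorithm \Rand{} is
$O(\sqrt n)$-throughput-competitive against the full-information adaptive
adversary.
\item[(b)] The deterministic algorithm \Det{} is
$O(\sqrt{n\log n})$-throughput-competitive.
\end{enumerate}
In both cases one may take $c=n$ in Definition~\ref{d-comp}.
\end{theorem}
\begin{proof}
Lemma~\ref{l-correct} gives correctness and the worst-case bound. Suppose that
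$\sigma$ meets $\nu$ windows, of which $\nu^+$ are good. Whether $\sigma$ meets
a window is decided at the start of that window. Lemma~\ref{l-window} therefore
gives $\E[\nu^+]\ge\E[\nu]/2$.

All of these windows except possibly the last lie within $\sigma$. Their paid
appearances are accounted for by operations that begin within $\sigma$, and
there are at most $\done+n$ such operations. Hence
\[
(\nu^+-1)\,\frac{Wm}{24}\le(2CR+1)(\done+n).
\]
Since $bR=d$ and $bWm=d\Lambda m\le dn$, it follows that
$bWm\,\nu^+=O(d)(\done+n)$. Now apply Lemma~\ref{l-opt} with $\rho\le W\nu$:
\[
\E[\opt(\sigma)]
\le30\,bWm\,\E[\nu^+]+O(d)(\E[\done]+n)
=O(d)(\E[\done]+n).
\]
The two values of $d$ give the two bounds.
\end{proof}

\section{Lower bound}
\label{s-lower}

The following bound is due to Aspnes and Waarts, who prove it for deterministic
algorithms~\cite[Theorem~10]{AW} and sketch the randomized case. We include a
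proof, based on their schedule, since it is what makes Theorem~\ref{t-main}(a)
optimal.

\begin{theorem}
\label{t-lower}
Every randomized algorithm for write-collect has competitive throughput
$\Omega(\sqrt n)$. The optimal randomized ratio is therefore $\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
Fix a set $S$ of $k=\lfloor\sqrt n/4\rfloor$ processes. The schedule consists
of phases. In each phase the adversary picks a uniformly random \emph{helper}
$h\notin S$ and runs up to $k$ \emph{segments}. In a segment, each member of
$S$ takes one step, then $h$ takes $n+k+1$ steps, and then each member of $S$
takes another step. If a member of $S$ reads a register of $h$, the phase stops
at the end of that segment.

A champion that knows the helpers completes at least $k$ collects per segment.
Each member of $S$ writes a new timestamp. The helper reads the timestamps,
reads all the values, and publishes what it saw. Each member of $S$ reads this
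record and returns the values if it finds its own timestamp there. If it does
not, as may happen under other schedules, it reads all the registers itself.

Now consider the given algorithm, and imagine running $S$ alone for the $2k^2$
steps it would take in a full phase. This run is independent of $h$. It avoids
the registers of $h$ with probability at least $1-2k^2/(n-k)\ge1/2$, and in
that case the actual phase has $k$ segments. So the champion completes at least
$k^2/2$ operations per phase in expectation.

The members of $S$ would behave identically in the segments before the last one
if the helper's steps in the phase were deleted. At most $n-1$ steps would then
remain, so by Lemma~\ref{l-champion} each member completes at most one
operation in those segments. It completes at most two in the last segment. The
whole phase has at most $2k(n-1)$ steps, so the helper completes at most $2k$
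operations. The algorithm thus completes at most $5k$ operations per phase.
Taking enough phases to overcome the additive constant gives a ratio of at
least $k/10$.
\end{proof}

\section{Applications}
\label{s-app}

Aspnes and Waarts~\cite[Section~6]{AW} consider two objects built on
write-collect. One is an atomic snapshot with a combined \emph{scan-update}
operation, which the algorithm of Attiya and Rachman~\cite{AR} implements with
$O(\log n)$ write-collects. The other provides the bounded round numbers of
Dwork, Herlihy, and Waarts~\cite{DHW} through a combined \emph{advance-collect}
operation, which takes $O(1)$ write-collects. For each of these objects $T$,
they show that the optimal number of completed tasks satisfies
$\opt_T(\sigma)\le\opt(\sigma)$. Their composition argument applies to our
algorithms as well.

\begin{corollary}
Bounded round numbers have a randomized implementation with competitive
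throughput $O(\sqrt n)$ and a deterministic one with competitive throughput
$O(\sqrt{n\log n})$. For atomic snapshots, the corresponding ratios are
$O(\sqrt n\log n)$ and $O(\sqrt n\log^{3/2}n)$.
\end{corollary}
\begin{proof}
Suppose that each task of $T$ uses at most $u$ write-collects, and let
$\done_T$ count the completed tasks. In every execution,
$\done\le u(\done_T+n)$. Theorem~\ref{t-main} allows adaptively chosen
requests, so
\[
\E[\opt_T(\sigma)]\le\E[\opt(\sigma)]=O(du)(\E[\done_T]+n).
\]
Take $u=O(1)$ or $u=O(\log n)$.
\end{proof}

\section{Conclusions}
\label{s-concl}

The competitive throughput of randomized cooperative collect against the
full-information adversary is $\Theta(\sqrt n)$. The deterministic ratio lies
between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$. Both upper bounds come from
making about $\sqrt n$ concurrent processes cooperate well, while allowing
considerable waste when there are many more.

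\subsection{Related work}

Better performance is possible if the problem or the memory is changed.
Aumann~\cite{Aumann} obtains a polylogarithmic ratio under a weaker freshness
requirement. Adaptive collect algorithms, such as those of Attiya et
al.~\cite{AKPWW}, take a number of steps that depends only on the number of
participants. They rely on multi-writer registers, which give the participants
a common place to meet. Most of our effort goes into doing without such a
place.

\subsection{Open questions}

We have not determined whether a deterministic algorithm can achieve
$O(\sqrt n)$. Better tables would not suffice for our proof: fixed probes can
satisfy (P1) with $a=O(d)$ only if $d^2=\Omega(n\log n)$, by the lower bounds
for dispersers~\cite{RT}. Our tables are also obtained by a probabilistic
argument, and an explicit construction would be of interest.

Our analysis gives no new bound on competitive latency, or on the total work of
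$n$ simultaneous collects. It remains open whether one algorithm can be optimal
for both latency and throughput.

\end{document}
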